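# Three Dirichlet Eigenvalues Determine Every Sufficiently Flat Triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antunes and Freitas conjectured that a triangle is determined by its first three Dirichlet eigenvalues. We prove this for every triangle whose largest angle is close enough to $\pi$. The competing triangle is arbitrary, and no relation between the two small angles is assumed. We also show that, when $\lambda_2/\lambda_1$ is close to $1$, the obtuse isosceles triangle uniquely minimizes $\lambda_3$ among triangles with prescribed $\lambda_1$ and $\lambda_2$. The proof combines uniform control of eigenvalue derivatives under vertex perturbations, a convexity property of the Airy function, and an exact comparison with circular sectors. The conjecture remains open for the other triangles.

## 1. Introduction

For a triangle $\triangle\subset\mathbb R^2$, write
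$$0<\lambda_1(\triangle)<\lambda_2(\triangle)\le\lambda_3(\triangle)\le\cdots$$
for the eigenvalues of the problem $-\Delta v=\lambda v$ in $\triangle$, $v=0$ on $\partial\triangle$.

Durso [4] proved that this sequence determines $\triangle$ among triangles, and Grieser and Maronna [10] gave a second proof from the heat trace. Chang and DeTurck [3] showed that finitely many eigenvalues suffice, with a non-explicit number that depends on the triangle. Triangles form a three-parameter family, so at least three eigenvalues are needed. Numerical experiments led Antunes and Freitas to predict that the first three are enough.

**Conjecture 1.1** (Antunes–Freitas [1]). *Two triangles with the same $\lambda_1,\lambda_2,\lambda_3$ are congruent.*

The problem also appears in [11, Conjecture 6.46], [10, Open Problem 1] and [12, Conjecture 3]. The choice of indices matters. Gómez-Serrano and Orriols [8] constructed non-congruent triangles with the same $\lambda_1,\lambda_2,\lambda_4$. Cavallina, Endo and Liu [2] recently excluded every triple $\{1,4,k\}$ and an infinite family of other triples. We know of no earlier result that establishes Conjecture 1.1 on an open set of triangles.

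Our main result is the following.

**Theorem 1.2.** *There is $\varepsilon_0>0$ with the following property. If $\triangle$ has an angle greater than $\pi-\varepsilon_0$, and $\widetilde\triangle$ is any triangle with*
$$\lambda_k(\widetilde\triangle)=\lambda_k(\triangle)\qquad(k=1,2,3),$$
*then $\widetilde\triangle$ is congruent to $\triangle$.*

The same argument gives a sharp inequality for all thin triangles, whether obtuse or not.

**Theorem 1.3.** *There is $\varepsilon_1>0$ with the following property. If $\lambda_2(\triangle)<(1+\varepsilon_1)\lambda_1(\triangle)$, then there is an obtuse isosceles triangle $\triangle_0$ with the same first two eigenvalues as $\triangle$, and*
$$\lambda_3(\triangle)\ge\lambda_3(\triangle_0).$$
*Equality holds only if $\triangle$ is congruent to $\triangle_0$.*

These results fall short of the full conjecture. Theorem 1.2 does not cover triangles whose angles are all at most $\pi-\varepsilon_0$, and our proof does not give values for $\varepsilon_0$ and $\varepsilon_1$.

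The method adapts the strategy of Endo, Liu and Mariano [5]. They treat the motion of a vertex as a change of coefficients on a fixed triangle, use second derivatives across the isosceles axis, and describe degenerating triangles by an Airy problem. We apply this scheme to the Jacobian of $(\lambda_1,\lambda_2,\lambda_3)$ instead of a scalar functional. Holomorphic dependence on the vertices replaces their validated computations, and none of their estimates is used.

Expansions for thin triangles are due to Freitas [6], Friedlander and Solomyak [7], and Ourmières-Bonafos [13]. Let $s\in[0,1]$ denote the position of the apex over the longest side, with $s=0$ at the midpoint. Then $\lambda_k$ is described by the eigenvalue $\kappa_k(s)$ of a one-dimensional operator with a piecewise linear potential. Our central analytic ingredient, proved as Theorem 3.2, is that
$$\rho(s):=\frac{\kappa_3(s)-\kappa_2(s)}{\kappa_2(s)-\kappa_1(s)}$$
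is strictly increasing on $[0,1]$.

We argue by contradiction along a sequence of pairs of triangles, in three parts.

(i) **The limiting shape.** The monotonicity of $\rho$ forces both triangles to have the same limit $s_*$. See Section 4.1.

(ii) **The case $s_*<1$.** Derivatives under vertex perturbations converge to those of the Airy model, whose Jacobian does not vanish. At $s_*=0$ this requires second derivatives. See Section 4.2.

(iii) **The case $s_*=1$.** Here one small angle is much smaller than the other, and the Airy approximation is too coarse. We use instead an exact identity with Bessel zeros. See Section 4.3.

### Structure of the paper

Section 2 introduces the Airy model and proves convergence of the eigenvalues and their derivatives. Section 3 establishes the monotonicity of $\rho$ and the comparison with sectors. Section 4 proves Theorems 1.2 and 1.3.

## 2. Preliminaries

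Let $\theta\le\beta$ be the two smallest angles of $\triangle$, and let $h$ be the altitude onto its longest side. Define $s\in[0,1)$ and $t>0$ by
$$\cot\theta=\frac{1+s}{t},\qquad \cot\beta=\frac{1-s}{t}.$$
Then $\triangle$ is congruent to $hT^{s,t}$, where
$$T^{s,t}=\{(x,y):0<y<1-tV_s(x)\},\qquad V_s(x)=\begin{cases}|x|/(1+s),&x<0,\\ x/(1-s),&x\ge0.\end{cases}$$
For $|s|<1$, define $\Lambda_k(s,t)$ by
$$\lambda_k(T^{s,t})=\pi^2+(2\pi^2t)^{2/3}\Lambda_k(s,t).\tag{2.1}$$
This function is even in $s$. A dot denotes differentiation with respect to $s^2$.

### 2.1. The Airy model

Let $\kappa_1(s)<\kappa_2(s)<\cdots$ be the eigenvalues of $-d^2/dx^2+V_s$ on $\mathbb R$. For $s=1$ we use the potential $|x|/2$ on $(-\infty,0)$, with a Dirichlet condition at $0$.

Put $\mathcal A(E)=\operatorname{Ai}(-E)$, so that $\mathcal A''=-E\mathcal A$. Let $a_k$ and $a_k'$ be the increasing sequences of zeros of $\mathcal A$ and $\mathcal A'$, and set $m=\mathcal A'/\mathcal A$. The only numerical input to the proofs consists of the tabulated bounds [14, §§9.2, 9.9]
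$$1<a_1'<1.02,\quad a_1>2.33,\quad a_2'>3.24,\quad a_3<5.53,\quad 0<m(0)<0.73.\tag{2.2}$$

The function $\mathcal M:=\mathcal A'^2+E\mathcal A^2=\int_{-\infty}^E\mathcal A^2$ is positive. For $E\ge0$, define a continuous phase $\delta$, with $\delta(0)=0$, by
$$\mathcal A'=\sqrt{\mathcal M}\cos\delta,\qquad \sqrt E\,\mathcal A=\sqrt{\mathcal M}\sin\delta.$$
Differentiation gives
$$\delta'=\sqrt E+\frac{\sin2\delta}{4E}=\sqrt E+\frac{Y}{4\sqrt E},\qquad Y:=\frac{2\mathcal A\mathcal A'}{\mathcal M}=\frac{\sin 2\delta}{\sqrt E}.\tag{2.3}$$
Since $\sin2\delta\ge0$ on $[0,a_1']$ and $a_1'>1$, the phase is strictly increasing. It equals $k\pi$ at $a_k$ and $(k-\frac12)\pi$ at $a_k'$.

**Lemma 2.1.** *Put $E_k^\pm=(1\pm s)^{2/3}\kappa_k(s)$. Then*
$$\delta(E_k^+)+\delta(E_k^-)=k\pi.\tag{2.4}$$
*The function $\kappa_k$ is even and analytic on $(-1,1)$ and continuous up to $s=1$, with $\kappa_k(1)=2^{-2/3}a_k$. Moreover,*
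$$\kappa_k'(s)=\frac{(1-s)^{1/3}}{6(1-s^2)}\,Y(E_k^-),\qquad \kappa_k''(0)=(-1)^{k+1}\frac29\kappa_k(0).\tag{2.5}$$

*Proof.* For $\kappa>0$, put $E^\pm=(1\pm s)^{2/3}\kappa$ and $\delta^\pm=\delta(E^\pm)$. The decaying solutions on $x<0$ and $x>0$ are $\mathcal A(E^\pm-(1\pm s)^{-1/3}|x|)$, respectively. They match at $0$ exactly when $\sin(\delta^++\delta^-)=0$. The sum $\delta^++\delta^-$ increases strictly from $0$ to $\infty$ with $\kappa$, which gives (2.4). The same equation holds at $s=1$, and continuity follows.

At a solution we have $\sin2\delta^+=-\sin2\delta^-$. Hence (2.3) gives
$$\partial_\kappa(\delta^++\delta^-)=2\sqrt\kappa,\qquad \partial_s(\delta^++\delta^-)=-\frac{\sin2\delta^-}{3(1-s^2)}.$$
The implicit function theorem yields analyticity and
$$\kappa_k'=\frac{\sin2\delta^-}{6(1-s^2)\sqrt{\kappa_k}},$$
which is the first formula in (2.5). At $s=0$ we have $\delta^-=k\pi/2$ and $\frac{d}{ds}\delta^-=-\frac23\kappa_k^{3/2}$. One more differentiation gives the second formula. ∎

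### 2.2. Thin triangles

We use the standard decomposition into transverse modes; compare [7].

**Lemma 2.2.** *Let $\omega$ be a Lipschitz function on an interval, with $0<\omega\le1$ and $|\omega'|\le b\le1$. Let $v$ be a real $H^1$ function on $\{0<y<\omega(x)\}$ that vanishes on $y=0$ and $y=\omega(x)$. Write*
$$v=f(x)\phi_x(y)+v^\perp,\qquad \phi_x=\sqrt{2/\omega}\,\sin(\pi y/\omega),$$
*with $v^\perp(x,\cdot)\perp\phi_x$. Then*
$$\iint(|\nabla v|^2-\pi^2v^2)\ge\int\big[(1-b)f'^2+\pi^2(\omega^{-2}-1)f^2\big]dx+2\pi^2\iint (v^\perp)^2.\tag{2.6}$$
*If $v^\perp=0$, the left side is at most*
$$\int\big[f'^2+\pi^2(\omega^{-2}-1)f^2+4\omega'^2\omega^{-2}f^2\big]dx.\tag{2.7}$$

*Proof.* Take norms and inner products on each vertical fibre. We have $(\partial_x\phi_x,\phi_x)=0$ and
$$\|\partial_x\phi_x\|^2=\Big(\frac{\pi^2}3+\frac14\Big)\frac{\omega'^2}{\omega^2}\le\frac{4\omega'^2}{\omega^2}.$$
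This gives (2.7). In general $f'=(v_x,\phi_x)+(v^\perp,\partial_x\phi_x)$, so Young's inequality gives
$$\|v_x\|^2\ge(1-b)f'^2-4b\,\omega^{-2}\|v^\perp\|^2.$$
Adding $\|v_y\|^2\ge\pi^2\omega^{-2}(f^2+4\|v^\perp\|^2)$ proves (2.6). ∎

For $s_*<1$ the next limit is contained in [13]. We include a proof because we also need $s_*=1$.

**Lemma 2.3.** *If $t\to0$ and $s\to s_*\in[0,1]$, with $s\in[0,1)$, then $\Lambda_k(s,t)\to\kappa_k(s_*)$.*

*Proof.* Set $\xi=(2\pi^2t)^{1/3}x$ and $\omega=1-tV_s$. For the upper bound, apply (2.7) and the min-max principle to functions $F(\xi)\phi_x(y)$. Here $F$ ranges over a fixed finite-dimensional subspace of $C_c^\infty(\mathbb R)$, or of $C_c^\infty(-\infty,0)$ if $s_*=1$. On the support, $\omega\to1$ and $\omega'=O(t)$. Therefore $\limsup\Lambda_k\le\kappa_k(s_*)$.

For the lower bound, define $\hat s$ by $1-\hat s=\max\{1-s,\sqrt t\}$, so that $\hat s\to s_*$. Enlarge the triangle by replacing $V_s$ with $V_{\hat s}$ on $x>0$. The new width satisfies $|\omega'|\le\sqrt t$ and
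$$\pi^2(\omega^{-2}-1)\ge2\pi^2(1-\omega)\ge(1-o(1))(2\pi^2t)^{2/3}V_{\hat s}(\xi).$$
Domain monotonicity, (2.6) and the min-max principle give
$$\Lambda_k(s,t)\ge\min\big\{(1-o(1))\kappa_k(\hat s),\ 2\pi^2(2\pi^2t)^{-2/3}\big\}.$$
The right side tends to $\kappa_k(s_*)$. ∎

### 2.3. Derivatives under vertex perturbations

**Lemma 2.4.** *Fix $s_*\in[0,1)$ and a sequence $t_n\to0$. For $k\le3$,*
$$\partial_p\big[\Lambda_k(s,pt_n)\big]\to0,\qquad \dot\Lambda_k(s,pt_n)\to\dot\kappa_k(s),$$
*uniformly for $(s,p)$ in a neighbourhood of $(s_*,1)$.*

*Proof.* Let $T=T^{s_*,t_n}$ and $T_\pm=T\cap\{\pm x>0\}$. Moving the two base vertices gives the triangle $T^{s,pt_n}$. It is the image of $T$ under the map that multiplies $x$ on $T_\pm$ by
$$c_\pm=\frac{1\mp s}{p(1\mp s_*)}.$$
Thus the numbers $p^{2/3}\Lambda_k(s,pt_n)$ are the eigenvalues of the form $\mathfrak a_c$ relative to $\mathfrak b_c$ on $H_0^1(T)$, where
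$$\mathfrak a_c(v)=\sum_\pm\Big[c_\pm^{-1}\iint_{T_\pm}|v_x|^2+c_\pm\iint_{T_\pm}(|v_y|^2-\pi^2|v|^2)\Big],$$
$$\mathfrak b_c(v)=(2\pi^2t_n)^{2/3}\sum_\pm c_\pm\iint_{T_\pm}|v|^2.$$

Each of the four integrals in $\mathfrak a_c$ is nonnegative, because vertical fibres have length at most $1$. Use $\mathfrak a_{(1,1)}$ as the inner product, and let $\mathsf A_c,\mathsf B_c$ be the operators of the two forms. They are holomorphic in $c$. The norm of $\mathsf B_{(1,1)}$ is $1/\Lambda_1(s_*,t_n)$, which is bounded. Hence
$$\|\mathsf A_c^{-1}\mathsf B_c-\mathsf B_{(1,1)}\|\le C|c-(1,1)|$$
near $(1,1)$, with $C$ independent of $n$.

By Lemma 2.3, the four largest eigenvalues of the self-adjoint operator $\mathsf B_{(1,1)}$ converge to the distinct positive numbers $1/\kappa_k(s_*)$. Riesz projections on fixed circles around the first three show that $\Lambda_k(s,pt_n)$ extends holomorphically to a fixed complex neighbourhood of $(s_*,1)$, with a uniform bound.

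At real points these functions converge to $\kappa_k(s)$. By Vitali's theorem they converge locally uniformly, together with all derivatives. If $s_*=0$, they are even in $s$, so the same holds in the variable $s^2$. ∎

## 3. Main Theory

### 3.1. Monotonicity of the gap ratio

Set
$$d(E):=\frac{\delta(E)}{\sqrt E}.$$
Near $E=0$ this equals $E^{-1/2}\arctan(\sqrt E/m(E))$, so it is holomorphic there.

**Lemma 3.1.** *We have $Y''>0$ on $[0,a_1)$, and $d''(0)>0$.*

*Proof.* On $[0,a_1)$ put $W=m^2+E=\mathcal M/\mathcal A^2>0$. Then
$$m'=-W,\qquad W'=1-2mW,\qquad Y=2m/W.$$
By (2.2), $m(0)^3<0.73^3<2/5$, so $W'(0)=1-2m(0)^3>0$. Since $(\mathcal A^2W')'=2\mathcal A^2W^2$, it follows that $W'>0$ on $[0,a_1)$.

Differentiating $Y$ twice gives
$$W^3Y''=\mathcal N:=4m+12EW-10W^2-8EmW^2.$$
Using $W-E=m^2$, we find
$$\mathcal N'=-12m^2-40EmW+32mW^2+8EW^3+32Em^2W^2,$$
and hence
$$\mathcal N'+4m\mathcal N=4m^2W'+8EW^3\ge0.$$
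Thus $\mathcal A^4\mathcal N$ is nondecreasing on $[0,a_1)$. Its initial value is positive, since
$$\mathcal N(0)=2m(0)\big(2-5m(0)^3\big)>0.$$
This proves $Y''>0$. Finally, (2.3) reads $2d+4Ed'=4E+Y$, so $10\,d''(0)=Y''(0)>0$. ∎

**Theorem 3.2.** *For every $s\in[0,1)$,*
$$\frac{\dot\kappa_2-\dot\kappa_1}{\kappa_2-\kappa_1}<\frac{\dot\kappa_3-\dot\kappa_2}{\kappa_3-\kappa_2}.\tag{3.1}$$
*Consequently $\rho$ is strictly increasing on $[0,1]$.*

*Proof.* At $s=0$, (2.5) shows that $\dot\kappa_1,\dot\kappa_2,\dot\kappa_3$ have signs $+,-,+$. This gives (3.1).

Let $0<s<1$. By (2.5), $\dot\kappa_k$ is a positive multiple of $Y(E_k^-)$, with a factor independent of $k$. Likewise $\kappa_k$ is a fixed positive multiple of $E_k^-$. So it suffices to show that the slope of $Y$ between $E_1^-$ and $E_2^-$ is less than its slope between $E_2^-$ and $E_3^-$. If $E_3^-\le a_1$, this follows from Lemma 3.1.

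Suppose that $E_3^->a_1$. Since $E_k^-<E_k^+$, (2.4) gives $0<\delta(E_k^-)<k\pi/2$. Thus
$$\delta(E_1^-)\in(0,\pi/2),\qquad \delta(E_3^-)\in(\pi,3\pi/2),$$
and $Y$ is positive at $E_1^-$ and $E_3^-$.

We claim that $\delta(E_2^-)\ge\pi/2$. Otherwise $E_2^-<a_1'$ and, by (2.4), $E_2^+>a_2'$. Also $E_3^+<a_3$. Then
$$E_3^-=E_3^+\frac{E_2^-}{E_2^+}<\frac{5.53\cdot1.02}{3.24}<1.75<a_1,$$
a contradiction. Hence $\delta(E_2^-)\in[\pi/2,\pi)$ and $Y(E_2^-)\le0$. The first slope is negative and the second is positive, which proves (3.1).

The right side of (3.1) minus the left side equals $\dot\rho/\rho$, and $\rho$ is continuous on $[0,1]$. This gives the last assertion. ∎

### 3.2. Comparison with a sector

We now show that, when $\theta\ll\beta$, each low eigenvalue of $\triangle$ is exactly an eigenvalue of a sector whose radius depends holomorphically on the energy. Replacing the end of a long domain by a shifted wall is a familiar device; see Grieser and Jerison [9].

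Use polar coordinates $(r,\vartheta)$ at the vertex of angle $\theta$, with the longest side on $\vartheta=0$. Let $R=h/\sin\theta$ be the length of the side on $\vartheta=\theta$, and put
$$\nu=\frac\pi\theta,\qquad u=\log\frac{R\theta\sqrt\lambda}{\pi}.$$
In the coordinates $r=Re^{\theta x}$, $\vartheta=\theta y$, the triangle becomes
$$S=\{0<y<1,\ x<g(y)\},\qquad g(y)=\frac1\theta\log\frac{\sin(\beta+\theta)}{\sin(\beta+\theta y)}.$$
The eigenvalue equation becomes
$$-\Delta v=\pi^2e^{2u+2\theta x}v,\qquad v\in H^1_0(S).\tag{3.2}$$

**Proposition 3.3.** *There are $c,C>0$ and a holomorphic function $D(u;\theta,\beta)$ on*
$$\mathcal U=\{|\arg\theta|<c,\ |\arg\beta|<c,\ 0<|\theta|<c|\beta|,\ |\beta|<c,\ |u|<c|\beta|^{2/3}\}$$
*with the following properties.*

(a) *$|D|\le C|\beta|^{-1/3}$.*

(b) *If $\lambda$ is an eigenvalue of $\triangle$ and $(u,\theta,\beta)\in\mathcal U$, then $D$ is real and $J_\nu(\nu e^{u+\theta D})=0$.*

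(c) *Let $\theta_n,\beta_n>0$ satisfy $\beta_n\to0$ and $\theta_n/\beta_n\to0$. Put $\epsilon_n=(2\pi^2\beta_n)^{1/3}$. Then*
$$\epsilon_nD\Big(\frac{\epsilon_n^2E}{2\pi^2};\,p\theta_n,\,q\beta_n\Big)\to q^{-1/3}d(q^{-2/3}E),$$
*uniformly for $(E,p,q)$ in a complex neighbourhood of $(0,1,1)$.*

*In addition:*

(d) *For each $\beta_*>0$ there are $c_*,C_*>0$ such that every triangle with $\beta\ge\beta_*$ and $\theta<c_*$ has a holomorphic function $D(u)$ on $|u|<c_*$, bounded by $C_*$, for which the conclusion of (b) holds whenever $|u|<c_*$.*

*Proof.* Put $x_0=0$ for (a)–(c) and $x_0=-1$ for (d). Let $S_\pm=S\cap\{\pm(x-x_0)>0\}$ and $\phi(y)=\sqrt2\sin\pi y$. In both cases $S_-$ is a half-strip; for (d) this is checked below.

Let $\mathcal H$ be the space of pairs $v=(v_-,v_+)\in H^1(S_-)\times H^1(S_+)$ that vanish on $\partial S$ and satisfy
$$v_-(x,\cdot)\perp\phi\quad(x<x_0),\qquad v_+(x_0,\cdot)-v_-(x_0,\cdot)=[v]\,\phi$$
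for some scalar $[v]$. On $\mathcal H$ consider the form
$$\mathfrak q(v,w)=\sum_\pm\iint_{S_\pm}\big(\nabla v\cdot\nabla\bar w-\pi^2e^{2u+2\theta x}v\bar w\big).$$
On $S_-$ we have $\iint|v_y|^2\ge4\pi^2\iint|v|^2$. Also $|e^{2u+2\theta x}|\le2$ there, provided $u$ is small and $\operatorname{Re}\theta>0$. So $S_-$ contributes at least $\frac12\iint_{S_-}|\nabla v|^2$ to $\operatorname{Re}\mathfrak q(v,v)$.

*Coercivity on $\mathcal U$.* For real parameters, $g$ is decreasing, $g(1)=0$, and $g'(\tau)=-\cot(\beta+\theta\tau)$. The substitution $x=g(\tau)$ maps the fixed triangle $\{0<y<\tau<1\}$ onto $S_+$. The contribution of $S_+$ to $\mathfrak q(v,v)$ becomes
$$\iint\tan(\beta+\theta\tau)|v_\tau|^2+\cot(\beta+\theta\tau)\Big(|v_y|^2-\pi^2e^{2u}\frac{\sin^2(\beta+\theta)}{\sin^2(\beta+\theta\tau)}|v|^2\Big).\tag{3.3}$$
This formula defines a holomorphic family of forms on a fixed space for all parameters in $\mathcal U$. Put
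$$\|v\|_*^2=\iint_{S_-}|\nabla v|^2+\iint\Big(|\beta||v_\tau|^2+|\beta|^{-1}(|v_y|^2-\pi^2|v|^2)\Big).$$
On the fibre of length $\tau$,
$$\int(|v_y|^2-\pi^2|v|^2)\,dy\ge2\pi^2(1-\tau)\int|v|^2\,dy.$$
Apply the elementary inequality
$$F(0)^2+\int_0^\infty F^2\,d\xi\le C\int_0^\infty(F'^2+\xi F^2)\,d\xi$$
to the fibre norm of $v$, extended by zero, in the variable $\xi=|\beta|^{-2/3}(1-\tau)$. We obtain
$$|\beta|^{-1}\iint(1-\tau)|v|^2+|\beta|^{-1/3}\iint|v|^2+|\beta|^{1/3}|[v]|^2\le C\|v\|_*^2.\tag{3.4}$$

On $\mathcal U$ we have $\tan(\beta+\theta\tau)=|\beta|(1+O(c))$ and
$$e^{2u}\frac{\sin^2(\beta+\theta)}{\sin^2(\beta+\theta\tau)}=1+O\big(c|\beta|^{2/3}+c(1-\tau)\big).$$
By (3.4), the expression (3.3) differs from the second term of $\|v\|_*^2$ by $O(c)\|v\|_*^2$. Thus $\operatorname{Re}\mathfrak q(v,v)\ge\frac14\|v\|_*^2$ if $c$ is small.

The Lax–Milgram lemma gives a unique $U\in\mathcal H$ with $\mathfrak q(U,w)=\overline{[w]}$ for all $w\in\mathcal H$. The number $\ell:=[U]$ is holomorphic in the parameters and real at real parameters. By (3.4), $|\ell|\le C_0|\beta|^{-1/3}$, with $C_0$ independent of $c$.

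*Definition of $D$ and proof of (a).* Let $f_0$ be the entire solution of
$$f_0''=\pi^2(1-e^{2u+2\theta x})f_0,\qquad f_0(x_0)=\ell,\qquad f_0'(x_0)=-1.\tag{3.5}$$
In the variable $\xi=|\beta|^{1/3}x$, the coefficient of this equation is $O(c)$ on the disc $|\xi|\le C_0+1$. Hence $|\beta|^{1/3}f_0$ differs from $|\beta|^{1/3}\ell-\xi$ by $O(c)$ there. For small $c$, Rouché's theorem gives exactly one zero $x=D$ of $f_0$ in this disc, and it is simple. It is holomorphic in the parameters, real at real parameters, and satisfies (a).

*Proof of (b).* Let $v$ be an eigenfunction, and put $f(x)=\int_0^1v\phi\,dy$ for $x\le x_0$. Then $f$ is a square-integrable solution of the differential equation in (3.5). So it is a multiple of $J_\nu(\nu e^{u+\theta x})$.

The pair $\hat v=(v-f\phi,v)$ lies in $\mathcal H$, and $[\hat v]=f(x_0)$. Given $w\in\mathcal H$, test (3.2) with $w$ plus the function $[w]\chi(x)\phi(y)$ on $S_-$, where $\chi$ is a cutoff with $\chi(x_0)=1$. Integration by parts in the first mode gives
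$$\mathfrak q(\hat v,w)=-f'(x_0)\overline{[w]}.$$
Therefore $\hat v=-f'(x_0)U$ and $f(x_0)=-\ell f'(x_0)$. If $f'(x_0)=0$, then $f$ and $\hat v$ vanish, and so does $v$. Thus $f$ is a nonzero multiple of $f_0$, and (b) follows.

*Proof of (c).* First take $p=q=1$ and $E$ real and small, and drop the index $n$. For real parameters,
$$\ell^{-1}=\min\{\mathfrak q(v,v):[v]=1\}.$$
The set $S_+$ has width $\omega=g^{-1}$. Uniformly on $S_+$,
$$|\omega'|=\beta(1+o(1)),\qquad 1-\omega=\beta x(1+o(1)),$$
$$\pi^2(e^{2u+2\theta x}-1)=\epsilon^2E+o(\epsilon^2)+o(1)(1-\omega).$$

For a lower bound on $\ell^{-1}$, discard the nonnegative contribution of $S_-$ and use (2.6). The last term of (2.6) absorbs the potential term of $v^\perp$. For an upper bound, use (2.7) with $v_-=0$ and $v_+=F(\epsilon x)\phi_x(y)$, where $F$ has compact support and $F(0)=1$. Together these give
$$\frac1{\epsilon\ell}\to\min_{F(0)=1}\int_0^\infty\big(F'^2+(\xi-E)F^2\big)d\xi=m(E).$$
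The minimizer here is $\mathcal A(E-\xi)/\mathcal A(E)$.

In the variable $\xi=\epsilon x$, the function $\epsilon f_0$ therefore converges to the solution of
$$F''=-EF,\qquad F(0)=1/m(E),\qquad F'(0)=-1.$$
Its zero in the disc under consideration is $d(E)$. This proves (c) at $p=q=1$. Applying this to $(p\theta_n,q\beta_n)$ gives the limit for real $p,q$ near $1$. The bound (a) and Vitali's theorem give the complex statement.

*Proof of (d).* Since $\beta+\theta\le\pi/2+\theta/2$, we have $-\frac12\le g\le C(\beta_*)$ for small $\theta$. On $S_+$, the function $v$ vanishes at the right end of each horizontal segment. Therefore
$$\iint_{S_+}|v|^2+|[v]|^2\le C\iint_{S_+}|v_x|^2.$$
Also $\iint_{S_+}|v_y|^2\ge\pi^2\iint_{S_+}|v|^2$, and $e^{2u+2\theta x}=1+O(|u|+\theta)$ on $S_+$. So $\mathfrak q$ is uniformly coercive for small $u$ and $\theta$, and $\ell$ is holomorphic in $u$ and uniformly bounded. The construction of $D$ and the proof of (b) now apply, with a disc of fixed radius about $x_0$. ∎

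### 3.3. Variation of the Bessel zeros

Let $j_{\nu,k}$ be the $k$-th positive zero of $J_\nu$, and put $r_k(\nu)=\log(j_{\nu,k}/\nu)$. We use two classical facts [14, §10.21]. For fixed $k$,
$$r_k(\nu)=2^{-1/3}a_k\nu^{-2/3}(1+o(1))\qquad(\nu\to\infty).\tag{3.6}$$
The second is Watson's formula [15, §15.6]:
$$\frac{dj_{\nu,k}}{d\nu}=2j_{\nu,k}\int_0^\infty K_0(2j_{\nu,k}\sinh\tau)e^{-2\nu\tau}\,d\tau.$$

**Lemma 3.4.** *Let $\nu$ be large and let $\sigma=\log(\tilde\nu/\nu)$ be small. There is a holomorphic function $\Psi$ on $|r|<1/4$ such that $r_k(\tilde\nu)=\Psi(r_k(\nu))$ for $k\le3$, and*
$$\Psi(r)=r-\tfrac23\sigma r+O\big(|\sigma|(|r|^2+|\sigma r|+\nu^{-2})\big).$$

*Proof.* By Watson's formula, every $r_k$ solves the same equation
$$\nu\frac{dr}{d\nu}=\Phi(r,\nu):=2\int_0^\infty K_0\big(2e^r\nu\sinh(\tau/\nu)\big)e^{-2\tau}d\tau-1.$$
The right side is holomorphic for $|r|<1/2$, where $\operatorname{Re}e^r>1/2$. We have $|K_0'(z)|\le1/\operatorname{Re}z$ for $\operatorname{Re}z>0$, and $\log(\sinh w/w)\le w^2/6$ for $w>0$. Hence
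$$\Phi(r,\nu)=\int_0^\infty K_0(e^r\tau)e^{-\tau}d\tau-1+O(\nu^{-2}).$$
Since $\int_0^\infty K_0(\tau)e^{-\tau}d\tau=1$ and $\int_0^\infty\tau K_1(\tau)e^{-\tau}d\tau=\frac23$, this is $-\frac23r+O(|r|^2+\nu^{-2})$. Let $\Psi$ be the flow of the equation from $\nu$ to $\tilde\nu$. Along the flow, $r$ changes by $O(|\sigma|(|r|+\nu^{-2}))$, and the expansion follows. ∎

## 4. Proof of Theorems 1.2 and 1.3

Suppose that Theorem 1.2 is false. Then there is a sequence of non-congruent pairs $\triangle,\widetilde\triangle$ with the same first three eigenvalues and with $\beta\to0$. We suppress the index of the sequence and pass to subsequences freely. A tilde marks quantities attached to $\widetilde\triangle$.

### 4.1. Step 1: The limiting shape

Since $t\to0$, Lemma 2.3 gives $\lambda_2/\lambda_1\to1$. Shapes whose smallest angle is bounded below form a compact set, on which $\lambda_2/\lambda_1$ is continuous and greater than $1$. Hence $\tilde t\to0$ as well.

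Let $s\to s_*$ and $\tilde s\to\tilde s_*$. By (2.1),
$$\lambda_k(\triangle)=A+B\Lambda_k(s,t),\qquad A=\frac{\pi^2}{h^2},\qquad B=\frac{(2\pi^2t)^{2/3}}{h^2}.$$
The ratio $(\lambda_3-\lambda_2)/(\lambda_2-\lambda_1)$ converges both to $\rho(s_*)$ and to $\rho(\tilde s_*)$. Theorem 3.2 gives $s_*=\tilde s_*$.

Comparing $\lambda_2-\lambda_1$ now gives $\tilde B/B\to1$. Comparing $\lambda_1$ then gives $(\tilde A-A)/B\to0$. Since $B/A$ is a constant multiple of $t^{2/3}$, we conclude that
$$\tilde h/h=1+o(t^{2/3}),\qquad \tilde t/t\to1.\tag{4.1}$$

### 4.2. Step 2: Case of $s_*<1$

Put
$$c_0=\tilde A-A,\qquad c_1=\tilde B-B,\qquad c_2=B(\tilde s^2-s^2).$$
These numbers are not all zero, because the triangles are not congruent. We have
$$\lambda_k(\widetilde\triangle)-\lambda_k(\triangle)=c_0+c_1\Lambda_k(\tilde s,\tilde t)+B\big[\Lambda_k(\tilde s,\tilde t)-\Lambda_k(\tilde s,t)\big]+B\big[\Lambda_k(\tilde s,t)-\Lambda_k(s,t)\big].$$
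By Lemma 2.4, the last term is $c_2(\dot\kappa_k(s_*)+o(1))$, and the preceding one is $o(1)B|\log(\tilde t/t)|$. Moreover,
$$B|\log(\tilde t/t)|\le C\big(|c_1|+(B/A)|c_0|\big)\le C(|c_0|+|c_1|).$$
Therefore, for $k=1,2,3$,
$$\lambda_k(\widetilde\triangle)-\lambda_k(\triangle)=c_0+c_1\kappa_k(s_*)+c_2\dot\kappa_k(s_*)+o\big(\max_i|c_i|\big).\tag{4.2}$$

The left side is zero. Divide by $\max_i|c_i|$ and pass to the limit. We obtain a nonzero vector $(c_0^*,c_1^*,c_2^*)$ with
$$c_0^*+c_1^*\kappa_k(s_*)+c_2^*\dot\kappa_k(s_*)=0\qquad(k=1,2,3).$$
The three points $(\kappa_k(s_*),\dot\kappa_k(s_*))$ are then collinear, which contradicts (3.1).

### 4.3. Step 3: Case of $s_*=1$

Now $t\sim2\theta$ and $\tilde t\sim2\tilde\theta$, so (4.1) gives $\tilde\theta/\theta\to1$. Also $\theta/\beta\to0$ and $\tilde\theta/\tilde\beta\to0$. After exchanging the triangles if necessary, assume that $\beta\le\tilde\beta$. Then still $\beta\to0$. Let
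$$\beta/\tilde\beta\to\mu\in[0,1].$$
Write $D(u)=D(u;\theta,\beta)$. If $\tilde\beta\to0$, let $\tilde D(u)=D(u;\tilde\theta,\tilde\beta)$. If $\tilde\beta$ is bounded below, let $\tilde D$ be the function from Proposition 3.3(d).

**Exact equations for the eigenvalues.** Put
$$u_k=\log\frac{R\theta\sqrt{\lambda_k}}\pi,\qquad \eta=\log\frac{\tilde R\tilde\theta}{R\theta},\qquad \sigma=\log\frac{\tilde\nu}\nu.$$
The corresponding values for $\widetilde\triangle$ are $u_k+\eta$. Since $R\theta=h(1+O(\theta^2))$, (4.1) gives $\eta=o(\theta^{2/3})$ and $\sigma\to0$. Lemmas 2.1 and 2.3 give
$$u_k=2^{-1/3}a_k\nu^{-2/3}(1+o(1)).\tag{4.3}$$
In particular $u_k=o(\beta^{2/3})$, so Proposition 3.3 applies to both triangles.

We have $\theta D=O(\theta\beta^{-1/3})=o(\theta^{2/3})$, and likewise for $\tilde\theta\tilde D$. Comparison of (4.3) with (3.6) shows that the Bessel zero in Proposition 3.3(b) has index $k$. Thus
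$$u_k+\theta D(u_k)=r_k(\nu),\qquad u_k+\eta+\tilde\theta\tilde D(u_k+\eta)=r_k(\tilde\nu).$$
By Lemma 3.4, the function
$$G=u+\eta+\tilde\theta\tilde D(u+\eta)-\Psi\big(u+\theta D(u)\big)$$
vanishes at $u=u_1,u_2,u_3$.

Set $\epsilon=(2\pi^2\beta)^{1/3}$ and $u=\epsilon^2E/(2\pi^2)$. Then $G$ is holomorphic in $E$ on a fixed small disc, and it has three distinct zeros that tend to $E=0$. All error terms below are uniform on this disc.

**Expansion of $G$.** Since $\theta/\epsilon^3\to0$, each of $\theta D$, $\eta$ and $\nu^{-2}$ is $o(\epsilon^2)$. Put
$$c_0=\eta,\qquad c_1=\frac{\sigma\epsilon^2}{3\pi^2}.$$
Lemma 3.4 gives
$$G=c_0+c_1(E+o(1))+Q,\qquad Q:=\tilde\theta\tilde D(u+\eta)-\theta D(u).\tag{4.4}$$

*Suppose that $\mu<1$.* Proposition 3.3(c) gives $\epsilon D(u)\to d(E)$. It also gives
$$\epsilon\tilde D(u+\eta)\to\mu^{1/3}d(\mu^{2/3}E)$$
when $\mu>0$. When $\mu=0$, the same limit follows from the bounds in (a) and (d). Hence $Q=c_2(Z(E)+o(1))$, where
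$$c_2=\frac\theta\epsilon,\qquad Z(E)=\mu^{1/3}d(\mu^{2/3}E)-d(E).$$
In this case $Z''(0)=(\mu^{5/3}-1)d''(0)$.

*Suppose that $\mu=1$.* Integrate the differential of $\theta D(u;\theta,\beta)$ along the segment from $(u,\log\theta,\log\beta)$ to $(u+\eta,\log\tilde\theta,\log\tilde\beta)$. On this segment, Proposition 3.3(c) and Cauchy's estimates give
$$\partial_u(\theta D)=O(\theta/\epsilon^3)=o(1),\qquad \theta\partial_\theta(\theta D)=O(\theta/\epsilon)=o(\epsilon^2),$$
$$\beta\partial_\beta(\theta D)=-\frac{\theta}{3\epsilon}\big(d(E)+2Ed'(E)+o(1)\big).$$
Hence $Q=o(|c_0|+|c_1|)+c_2(Z(E)+o(1))$, where
$$c_2=\frac\theta\epsilon\log\frac{\tilde\beta}\beta,\qquad Z=-\tfrac13(d+2Ed').$$
In this case $Z''(0)=-\frac53d''(0)$.

**Conclusion.** In both cases Lemma 3.1 gives $Z''(0)\ne0$, and (4.4) becomes
$$G=c_0+c_1E+c_2Z(E)+o\big(\max_i|c_i|\big).$$
The $c_i$ are not all zero. This is clear when $\mu<1$. When $\mu=1$, their vanishing would give $(\tilde R,\tilde\theta,\tilde\beta)=(R,\theta,\beta)$.

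Along a subsequence, $G/\max_i|c_i|$ therefore converges uniformly to
$$c_0^*+c_1^*E+c_2^*Z(E),\qquad (c_0^*,c_1^*,c_2^*)\ne0.$$
Three distinct zeros of $G$ tend to $0$. By Hurwitz's theorem, the limit and its first two derivatives vanish at $0$. Since $Z''(0)\ne0$, we obtain successively $c_2^*=0$, $c_1^*=0$ and $c_0^*=0$. This contradiction completes the proof of Theorem 1.2. ∎

### 4.4. Proof of Theorem 1.3

Along obtuse isosceles triangles, $\lambda_2/\lambda_1$ is continuous, exceeds $1$, and tends to $1$ in the flat limit. After scaling, this gives the existence of $\triangle_0$ when $\varepsilon_1$ is small.

Suppose that the remaining assertion fails for every $\varepsilon_1$. Relabelling, we obtain a sequence of non-congruent pairs $\triangle,\widetilde\triangle$ with $\triangle$ obtuse isosceles, with the same first two eigenvalues, and with
$$\lambda_2/\lambda_1\to1,\qquad \lambda_3(\widetilde\triangle)\le\lambda_3(\triangle).$$
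Here $s=0$. As in Step 1, $t,\tilde t\to0$ and $\rho(\tilde s_*)\le\rho(0)$. Theorem 3.2 gives $\tilde s_*=0$.

The rest of Step 1 and the derivation of (4.2) use only the equality of the first two eigenvalues. So (4.2) holds, with $c_2=B\tilde s^2\ge0$. Normalizing as before, we obtain a nonzero vector $(c_0^*,c_1^*,c_2^*)$, with $c_2^*\ge0$, such that
$$L_k:=c_0^*+c_1^*\kappa_k(0)+c_2^*\dot\kappa_k(0)$$
satisfies $L_1=L_2=0$ and $L_3\le0$.

If $c_2^*=0$, the first two equations force $c_0^*=c_1^*=0$. If $c_2^*>0$, they give
$$L_3=c_2^*(\kappa_3-\kappa_2)\left(\frac{\dot\kappa_3-\dot\kappa_2}{\kappa_3-\kappa_2}-\frac{\dot\kappa_2-\dot\kappa_1}{\kappa_2-\kappa_1}\right)>0$$
by (3.1). Both cases are impossible. ∎
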